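# Single-molecule Automata without Exponential Slowdown: Allosteric Barriers for Fast and Reliable Mechanical Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polymer of $N$ foldable units, controlled only through its end-to-end distance, has been proposed as a molecular automaton with $2^N$ accessible states. That design controls only the most probable configuration, and its timescales grow exponentially with $N$. We remove both limitations without chemical fuel by letting each folding barrier depend on other units, which preserves detailed balance and the equilibrium distribution. With four barrier heights of order $\log(N/\varepsilon)$, every configuration can be written with probability at least $1-\varepsilon$ in time $O(N\log(N/\varepsilon))$. We prove that the original model admits no such speedup. In time $t$, an uncoupled polymer can reliably write only $O(\log t\,\log N)$ bits, and writing all $N$ bits takes exponential time. Periodic short-range coupling recovers any fixed fraction of the $N$ bits in near-linear time, but writing all of them still takes exponential time. Finally, every finite automaton can be realized by such a polymer, with a number of units linear in the size of its logic circuit. All results are derived analytically from the stochastic dynamics.

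## I. Introduction

A molecule with many metastable conformations can record the history of a signal. Zhang and Lu [1] turned this observation into a model of computation. Their polymer has $N$ two-state units, and its only input is its end-to-end distance. Because the more stable units fold more slowly, the most probable configuration follows simple logical rules. For $N=7$, they exhibited protocols that make each of the 128 configurations the most probable one.

Three problems remain. The most probable of $2^N$ configurations need not be likely, so a single molecule may give the wrong answer. The folding times are exponentially separated, a limitation that Ref. [1] proposes to address by active driving. The design also realizes one particular automaton, rather than one chosen by the user.

Related work on macroscopic bistable elements leaves out thermal noise. Elements with $N$ nested pairs of switching thresholds reach all $2^N$ states [2], and elements in series can act as small finite-state machines [3]. Recent dynamic drives address each element through its own thresholds or response time [4,5], and Ref. [5] notes that the spread of timescales grows with the number of elements. At the molecular scale, Kocka, Husain and Agudo-Canalejo [6] obtain finite-state machines from fuel-consuming enzymes whose action depends on neighboring subunits. Their input is a change in the set of enzymes present.

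Here we solve the three problems with a passive molecule and the mechanical input of Ref. [1]. We add one ingredient, a dependence of each barrier on other units, and we prove that the uncoupled model cannot avoid exponential time.

## II. Results

### A. A polymer with coupled barriers

Unit $i$ is either folded ($s_i=1$) or open ($s_i=0$). With $n$ units folded, the contour length is $l_n=l_{\max}-n\Delta l$. The end-to-end distance takes the values $\lambda_c=l_c-\Delta l/2\ge0$ for $c=0,\dots,N$, and $\lambda_c$ allows at most $c$ folded units. Energies are measured in units of the thermal energy. The transition rates of unit $i$ are

$$
k_i^{\rm fold}=\nu e^{-B_i(\mathbf s)}\quad(n<c),\qquad
k_i^{\rm open}=\nu e^{-B_i(\mathbf s)-D_i}\,\frac{l_{n-1}^2-\lambda_c^2}{l_n^2-\lambda_c^2}. \tag{1}
$$

Here $\nu$ is an attempt rate, $B_i\ge0$ is the folding barrier, and $D_i$ is the depth of the folded state. The last factor comes from the chain entropy. No unit can fold when $n=c$. If $c$ is lowered below $n$, units pop open instantly, one at a time, until $n=c$. Each popped unit is chosen with probability proportional to $e^{-B_i-D_i}$.

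Constant barriers give the polymer of Ref. [1], which we call *uncoupled*. We allow $B_i$ to depend on the other units, though not on $s_i$, as in kinetically constrained spin models [7,8]. For any such barriers, Eq. (1) obeys detailed balance with respect to the weights

$$
(l_n^2-\lambda_c^2)\exp\Big(\sum_iD_is_i\Big),\qquad n\le c .
$$

The coupling therefore has no effect on equilibrium.

A protocol is a preset, piecewise-constant choice of $c$, with no measurement or feedback. It starts from the fully open configuration, which setting $c=0$ produces from any state. We call a configuration *writable in time $t$* if some protocol of duration at most $t$ ends there with probability at least $1/2$.

### B. Design principle: Races with a gap

We choose

$$
B_i=b\,h_i(\mathbf s),\qquad D_i=D+b\,d_i,
$$

where $h_i$ and $d_i$ are nonnegative integers. A *stroke* changes $c$ by one and then waits for a time $\tau$. Starting from $n=c$, a stroke sets off a race for a single transition. Large $b$ and $D$ favor two logical rules:

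- **Release (R):** $c$ increases, and an open unit with the smallest $h_i$ folds.
- **Pull (P):** $c$ decreases, and a folded unit with the smallest *opening score* $h_i+d_i$ opens.

An *ideal run* is a sequence of configurations that obeys these rules, with ties resolved in any way.

**Lemma 1.** *Let $0<\varepsilon<1$. Consider at most $K$ strokes such that, in every ideal run, each release finds an open unit with $h_i\le h_*$. Set*

$$
b=\ln\frac{3KN}{\varepsilon},\qquad
\nu\tau=e^{bh_*}\ln\frac{3K}{\varepsilon},\qquad
D\ge\ln\frac{27KN\nu\tau}{\varepsilon}. \tag{2}
$$

*Then the molecule follows an ideal run with probability at least $1-\varepsilon$. Holding the final length for a further time $t_h$ adds at most $9N\nu t_he^{-D}$ to the error.*

The proof is in Sec. IV A. The factor $e^{bh_*}$ is the source of exponential slowdown. A fixed ranking of the $N$ units needs $h_*=N-1$. With coupling, the configuration can select the next unit to fold, so that $h_*=0$.

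### C. Complete state controllability in near-linear time

**Theorem 1.** *For every $N\ge2$ and $0<\varepsilon<1$, there is a polymer with barriers in $\{0,b,2b,3b\}$ and depths in $\{D,D+b\}$, where $b,D=O(\log(N/\varepsilon))$, with the following property. Each of its $2^N$ configurations can be reached with probability at least $1-\varepsilon$ by at most $4N$ strokes, in time*

$$
t\le\frac{4N}{\nu}\ln\frac{12N}{\varepsilon}. \tag{3}
$$

*Proof.* The last unit is a switch, $z=s_N$, with $h=d=0$. The others are data units $x_i=s_i$, $1\le i\le N-1$, with $d_i=1$. Set $x_0=1$ and $x_N=0$. Let $\chi_i=1$ if some data unit $j\ge i+2$ is folded, and $\chi_i=0$ otherwise. Define

$$
h_i=\chi_i+z\,(1-x_{i-1}+x_{i+1})+(1-z)(2-x_{i+1}). \tag{4}
$$

Let $p$ be the position of the last folded data unit, with $p=0$ if there is none. Equation (4) gives four rules.

1. If $z=0$, R folds the switch, because every data unit has $h_i\ge1$.
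2. If $z=1$ and $p<N-1$, R folds unit $p+1$. An open data unit has $h_i=0$ exactly when $x_{i-1}=1$ and no later data unit is folded.
3. If $z=1$, P opens the switch, which is the only unit with opening score zero.
4. If $z=0$, $p\ge2$ and $x_{p-1}=1$, P opens unit $p-1$. Indeed $h_{p-1}=1$ and $h_p=2$, while every $i\le p-2$ has $\chi_i=1$ and hence $h_i\ge2$.

Let $q$ be the position of the last folded data unit in the target, with $q=0$ if there is none. Apply R to fold the switch. If $q\ge1$, apply R again to fold unit 1. Then, for $i=1,\dots,q-1$, apply R, followed by PPR if the target has $x_i=0$.

In round $i$, the first R folds unit $i+1$. The optional PPR opens the switch, opens unit $i$, and refolds the switch. After this round, units $1,\dots,i$ agree with the target, $p=i+1$, and $z=1$. Finish with P if the target has $z=0$.

The protocol uses fewer than $4N$ strokes, and every release folds a unit with $h=0$. Lemma 1 with $K=4N$ and $h_*=0$ gives the result. ∎

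The switch is included among the $N$ writable bits. Since the fully folded target needs $N$ releases, the number of strokes is optimal within a factor of four.

### D. Uncoupled polymers need exponential time

Could better energies or a more elaborate protocol give the same speed without coupling? We exclude this for a class that contains the model of Ref. [1].

At time $t'$, let unit $i$ fold at rate $\alpha_iu(n,t')$ and open at rate $\beta_iv(n,t')$. The constants satisfy $0<\alpha_i\le\nu$ and $\beta_i>0$. The common factors $0\le u\le1$ and $v\ge0$ are arbitrary functions of $n$, piecewise constant in time. At finitely many preset times, pops with weights $\beta_i$ reduce $n$ to a preset bound.

**Theorem 2.** *Let $L=2+\log_2(1+\nu t)$. For any polymer in this class, at most $(N+1)^{38L}$ configurations are writable in time $t$. If all $2^N$ configurations are writable in time $t$, then*

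$$
1+\nu t\ge2^{\,N/19-2}. \tag{5}
$$

The proof is in Sec. IV B. In polynomial time, an uncoupled polymer thus stores only $O(\log^2N)$ reliably written bits, compared with $N$ bits in Theorem 1.

The bound (5) is tight up to a logarithm in the exponent. Take the uncoupled polymer with $h_i=N-i$ and $d_i=0$. A release folds its rightmost open unit, and a pull opens its rightmost folded unit. Working from left to right, apply $\mathrm R^{N-i+1}\mathrm P^{N-i}$ for each target position with $s_i=1$. This is a unit-by-unit version of the fold-and-trim strategy of Ref. [1], and it takes at most $N^2$ strokes. By Lemma 1, it succeeds with probability at least $1-\varepsilon$ in time $\nu^{-1}\exp[O(N\log(N/\varepsilon))]$.

### E. Short-range coupling

Equation (4) couples distant units. We now determine what a repeating local motif can do. A polymer has *period $m$ and range $r$* if $D_i$ depends only on $i\bmod m$, and $B_i$ depends only on $i\bmod m$ and the units within distance $r$. Positions beyond the ends are assigned fixed values.

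**Theorem 3.**

*(a) Let $m\ge2$ divide $N$. There is a polymer of period $m$ and range $m+1$, with pairwise additive barriers, that stores $(1-1/m)N$ bits. Every configuration whose units $m,2m,\dots,N$ are folded can be reached with probability at least $1-\varepsilon$ in time $(2N/\nu)\ln(6N/\varepsilon)$. Its pair couplings and depths are $O(m\log(N/\varepsilon))$.*

*(b) For fixed $m$ and $r$, there is a constant $\kappa>0$ such that the following holds for all large $N$. If all $2^N$ configurations of a polymer of period $m$ and range $r$ are writable in time $t$, then $\nu t\ge e^{\kappa N}$.*

Both parts are proved in Sec. IV C. The design in (a) is

$$
h_i=(1-s_{i-1})+s_{i+1}+3m\sum_{j=i+2}^{i+m+1}s_j,\qquad
d_i=3\,[(i-1)\bmod m], \tag{6}
$$

with $s_0=1$ and $s_j=0$ for $j>N$. For $m=2$, the strokes RR write a one and the strokes RRP write a zero.

### F. Realization of arbitrary automata

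Consider a deterministic finite automaton with an $S$-bit state $q$, an initial state $q^0$, and input letters $a\in\{0,1\}$. Suppose that an acyclic circuit of $G$ two-input gates computes its next state $\delta(q,a)$. Every finite automaton has such a description once its alphabet is coded in binary.

**Theorem 4.** *For every $\ell\ge1$ and $0<\varepsilon<1$, the automaton is realized by a polymer of $N=2S+4G+3$ units. Its barriers are pairwise additive functions clipped to $[0,9b]$, and all its barriers and depths are $O(\log(N\ell/\varepsilon))$. The strokes $\mathrm R^S$ initialize it, and the letters are supplied, from left to right, as*

$$
0:\ \mathrm R^2\,\mathrm P\,\mathrm R^{G+1}\,\mathrm P^{S+2}\,\mathrm R^S\,\mathrm P^G,
\qquad
1:\ \mathrm R^{G+3}\,\mathrm P^{S+3}\,\mathrm R^S\,\mathrm P^G. \tag{7}
$$

*For any input of at most $\ell$ letters, with probability at least $1-\varepsilon$, the configuration encodes the correct state after every letter. Each letter takes time $O(\nu^{-1}N\log(N\ell/\varepsilon))$.*

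The construction is in Sec. IV D. Both letters return the polymer to the same length, so the state is held entirely in the pattern of folded units. Counters and shift registers have $G=O(S)$, and for these the polymer has $2^{\Theta(N)}$ logical states.

## III. Discussion

### A. Molecular automaton and pattern recognition

In Ref. [1], deterministic logic describes the peak of a probability distribution. Here it describes the trajectory of one molecule, with a prescribed error. If one state bit in Theorem 4 marks acceptance, a single unit reports whether the input belongs to any chosen regular language. This includes a combination lock with any chosen password.

Several ingredients have precedents. Thermally driven computers were analyzed by Bennett [9], and universal logic has been designed for mechanical systems [10,11]. A common drive moves information in molecular shift registers, mechanical counters and ratchets [12–14]. Our circuit uses standard dual-rail coding and master–slave latching. The contribution here is to obtain complete controllability and arbitrary logic from one length input, with logarithmic energies and explicit error bounds, and to prove the accompanying lower bounds. We know of no earlier result of either kind for this model.

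### B. Memory performance

At fixed error, the memory results are as follows.

| Coupling | Bits writable in polynomial time | Time to write all $N$ bits |
|---|---|---|
| None | $O(\log^2N)$ | at least $e^{\Omega(N)}$, with $e^{O(N\log N)}$ attained |
| Periodic, short range | any fixed fraction below one of $N$ | at least $e^{\Omega(N)}$ |
| Eq. (4) | $N$ | $O(N\log N)$ |

For $N=100$ and $\varepsilon=0.01$, Eq. (2) gives $b\approx16.3$, $D\approx21$ and $t\le4.7\times10^3/\nu$. Extending the barrier sequence of Ref. [1] to 100 units would separate its fastest and slowest folding times by $e^{99/0.6}>10^{71}$.

Retention can be adjusted separately from writing speed. Increasing $D$ by $\ln10$ extends the guaranteed retention time tenfold and leaves Eq. (3) unchanged.

### C. Implementation

The designs require a unit's transition state to sense other units. Steric shielding and catalytic contacts between DNA hairpins are possible mechanisms, although we have not designed a chemical realization. Precise tuning is unnecessary, because the proofs use only gaps between barriers. Parameter errors of order the thermal energy can be absorbed by adding constants to $b$ and $D$ and multiplying $\tau$ by a constant.

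Equation (6) is the simplest candidate, since its couplings are local and pairwise. Equation (4) needs long-range shielding and terms that involve the switch together with a neighbor. Theorem 4 needs contacts that follow the wiring of the circuit. All three retain the instantaneous popping assumed in Ref. [1].

### D. Future directions

The constants in our lower bounds are not optimized, so those bounds are informative only for large $N$. The logarithmic gap in the exponent for uncoupled polymers remains open. The lower bounds also do not cover aperiodic local couplings, or units with different length changes or force sensitivities. It would be useful to know whether either freedom can replace the long-range coupling of Theorem 1.

## IV. Methods

### A. Error of a stroke: Proof of Lemma 1

For $n\le c$, both $l_n-\lambda_c$ and $l_n+\lambda_c$ are at least $\Delta l/2$. The entropic factor in Eq. (1) therefore satisfies

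$$
\Big(1+\frac{\Delta l}{l_n-\lambda_c}\Big)\Big(1+\frac{\Delta l}{l_n+\lambda_c}\Big)\le9 .
$$

Hence the total thermal opening rate never exceeds $9N\nu e^{-D}$. This proves the bound on holding.

Suppose the run has been ideal so far, so that $n=c$. The next stroke can fail in three ways.

1. A unit opens thermally. The probability is at most $9N\nu\tau e^{-D}$.
2. A unit that does not minimize the relevant integer wins the race. Each such unit has at most $e^{-b}$ times the weight of a minimizer, so the probability is at most $Ne^{-b}$.
3. A release produces no folding within time $\tau$. The probability is at most $\exp(-\nu\tau e^{-bh_*})$.

Otherwise exactly one ideal transition occurs, and the restored condition $n=c$ blocks further folding. By Eq. (2), each of the three probabilities is at most $\varepsilon/(3K)$. Summing over the strokes proves the lemma. ∎

### B. Uncoupled polymers: Proof of Theorem 2

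A trajectory is a finite list of folding and opening events. Its probability density is the product of the rates of its thermal events, the probabilities of its pops, and the survival factor $\exp(-\int k_{\rm tot}\,dt')$, where $k_{\rm tot}$ is the total exit rate. We write $\Pr(\mathbf s)$ for the probability of ending in $\mathbf s$, and $\mathbb 1_{\mathbf s}$ for the indicator of that outcome. We treat a protocol of duration $t$, since shorter protocols only improve the bounds.

**Rate classes.** Call unit $i$ *slow* if $\alpha_it<1/2$. A slow unit folds with probability below $1/2$, so it is open in every writable configuration. Sort the remaining units into classes

$$
\nu2^{-k-1}<\alpha_i\le\nu2^{-k},\qquad k=0,1,\dots
$$

At most $L$ classes are occupied. Order each class by increasing $\beta_i$, breaking ties in a fixed way.

An *inversion* of $\mathbf s$ is a pair $(i,j)$ in one class such that $i$ precedes $j$, $s_i=0$ and $s_j=1$. We will show that if $\mathbf s$ has $J$ disjoint inversions, then every protocol satisfies

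$$
\Pr(\mathbf s)^2\le(1+\nu t)\,2^{-J/9}. \tag{8}
$$

**Relabeling trajectories.** Take a trajectory ending in $\mathbf s$, and let $(i,j)$ be the $\mu$th inversion. This pair starts in state 00 and ends in 01. Its last event, at time $t_\mu$, is therefore either the folding of $j$ from 00 or the opening of $i$ from 11. Assign that event to the other member of the pair. The pair then ends in 10.

Do this for every $\mu$ in a subset $I\subseteq\{1,\dots,J\}$. The new trajectory has the same event times and the same $n(t')$, and it ends in a configuration $\mathbf s^I$. For fixed $I$ the map is one-to-one. It changes the density as follows.

- A relabeled folding contributes a factor $\alpha_i/\alpha_j\ge1/2$. A relabeled opening replaces $\beta_i$ by $\beta_j\ge\beta_i$.
- After the relabeled event, $i$ is folded in place of $j$. This cannot increase the total opening rate or the normalizing sum of any pop.
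- After the relabeled event, the total folding rate changes by $(\alpha_j-\alpha_i)u\le\alpha_iu$.

The density is thus multiplied by at least $\prod_{\mu\in I}\tfrac12e^{-A_\mu}$, where

$$
A_\mu=\alpha_i\int_{t_\mu}^{t}u(n(t'),t')\,dt' .
$$

The configurations $\mathbf s^I$ are distinct. Summing over $I$ gives

$$
1\ge\sum_I\Pr(\mathbf s^I)\ge\mathbb E[\mathbb 1_{\mathbf s}\Phi],\qquad
\Phi=\prod_{\mu=1}^J\Big(1+\tfrac12e^{-A_\mu}\Big). \tag{9}
$$

**Final waiting times.** A protocol might try to make all the $A_\mu$ large through repeated trials, as in kinetic proofreading [15]. We show that this requires exponentially many trials.

Use the standard random time-change construction [16]. Let $U(t')$ be the integral of $u$ along the trajectory up to time $t'$, so that $U(t)\le t$. Give each unit an independent Poisson process of rate $\alpha_i$ on the real line. An open unit folds whenever $U$ reaches one of its points. Openings use separate random numbers.

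For a fixed real $y$, let $\xi_\mu(y)$ be $\alpha_i$ times the distance from $y$ back to the preceding point of unit $i$, the open member of inversion $\mu$. These $J$ variables are independent and exponential with mean one.

On a trajectory ending in $\mathbf s$, unit $i$ has no point in $(U(t_\mu),U(t)]$. Choose $y=\lfloor\nu U(t)\rfloor/\nu$. Since $\alpha_i\le\nu$, we have $A_\mu\le1+\xi_\mu(y)$ for every $\mu$. This $y$ has at most $1+\nu t$ possible values. Summing over all of them gives

$$
\mathbb E[\mathbb 1_{\mathbf s}/\Phi]\le(1+\nu t)\,\theta^J,\qquad
\theta=\int_0^\infty\frac{e^{-\xi}\,d\xi}{1+\frac12e^{-1-\xi}}
=2e\ln\Big(1+\frac1{2e}\Big)<0.92<2^{-1/9}.
$$

The Cauchy–Schwarz inequality gives $\Pr(\mathbf s)^2\le\mathbb E[\mathbb 1_{\mathbf s}\Phi]\,\mathbb E[\mathbb 1_{\mathbf s}/\Phi]$. Together with Eq. (9), this proves Eq. (8).

**Counting.** By Eq. (8), a writable configuration has at most $9L$ disjoint inversions. Write it as a word, class by class, with the slow units last. Delete a maximal disjoint family of inversions. Each class then reads $1\cdots10\cdots0$.

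With an initial zero prefixed, the shortened word has at most $2L$ changes between consecutive letters. Restoring the at most $18L$ deleted letters adds at most $36L$ changes. A word is determined by the positions of its changes, so the number of writable configurations is at most

$$
\sum_{k\le38L}\binom Nk\le(N+1)^{38L}.
$$

Finally, suppose that every configuration is writable. Then no unit is slow. The target that reads $0101\cdots$ within each class has at least $(N-L)/2$ disjoint inversions. Hence $(N-L)/2\le9L$, which is Eq. (5). ∎

### C. Periodic polymers: Proof of Theorem 3

**Part (a).** Call the units $m,2m,\dots,N$ *spacers*. Suppose that $p$ is the last folded unit, with $p=0$ initially, and that all spacers up to $p$ are folded.

Every unit $j\le p-2$ then has a folded unit among positions $j+2,\dots,j+m+1$. Either $p$ lies in this interval, or the interval lies below $p$ and contains a spacer. By Eq. (6), $h_j\ge3m$.

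A release folds unit $p+1$, which has $h=0$. Every other open unit has $h\ge1$: this follows from the preceding bound for $j\le p-2$, from the folded right neighbor for $j=p-1$, and from the open left neighbor for $j>p+1$.

Now suppose that $i=p-1\ge1$ is folded and is not a spacer. Its opening score is at most $d_i+2$. Unit $p$ has score at least $d_p=d_i+3$. Every earlier unit has score at least $3m>d_i+2$. A pull therefore opens unit $i$.

To write a target, first apply R. For $i=1,\dots,N-1$, apply R, followed by P if the target has $s_i=0$. No spacer is ever opened, so the assumptions above persist. The protocol uses at most $2N$ strokes, and Lemma 1 with $h_*=0$ applies.

**Part (b).** Put $\rho=2r+1$. The *environment* of unit $i$ consists of $i\bmod m$ and the $\rho$ bits centered on $i$. Units with the same environment have the same transition rate and pop weight.

There are $m2^\rho$ environments, and any one of them can be placed in any block of $\rho+m$ consecutive units. We can therefore choose a target $\mathbf s$ in which each environment occurs in at least

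$$
M=\Big\lfloor\frac{N}{m2^\rho(\rho+m)}\Big\rfloor
$$

disjoint windows. Take $N$ large enough that $M\ge12$.

Consider a trajectory ending in $\mathbf s$ whose last event flips unit $i$. Just before that event, at least $M-1$ other units have the same environment as $i$, because at most one of the $M$ relevant windows contains $i$. Assign the last event to any one of these units. Its rate or pop probability is unchanged, and so is $n$.

The new final configuration differs from $\mathbf s$ at two sites, so at most $2\rho$ environments change. Each environment occurs at least $M$ times in $\mathbf s$. Its rate is therefore at most $1/M$ of the total exit rate of $\mathbf s$, at every time. Let $A$ be that total rate integrated from the last event to the end of the protocol. Relabeling multiplies the density by at least $e^{-2\rho A/M}$.

The new trajectory determines the old one, because the configuration before the last event differs from $\mathbf s$ only at $i$. All the new trajectories are thus distinct, and

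$$
(M-1)\,\mathbb E[\mathbb 1_{\mathbf s}\,e^{-2\rho A/M}]\le1. \tag{10}
$$

After any event, the probability of accumulating an integrated exit rate above $A_0$ without another event is at most $e^{-A_0}$. The expected number of foldings is at most $N\nu t$. Openings cannot outnumber foldings, so the expected number of events is at most $2N\nu t$. Splitting at $A_0=M/(2\rho)$ and using Eq. (10) gives

$$
\Pr(\mathbf s)\le\frac e{M-1}+2N\nu t\,e^{-M/(2\rho)} .
$$

The first term is below $1/4$. Writability therefore requires $\nu t\ge e^{M/(2\rho)}/(8N)$. Since $M$ grows linearly with $N$, this proves (b). ∎

### D. Circuit design: Proof of Theorem 4

We identify each unit with its binary state. There are three control units $w,g,z$, and two units $x_{j0},x_{j1}$ for each state bit $j$. Each gate $\gamma$ has four units $y_{\gamma\sigma\sigma'}$, one for each pair of input values. Let $X$ and $Y$ count the folded $x$ and $y$ units, and write $\bar\sigma=1-\sigma$.

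For each wire, define a linear function $V^\sigma$ that indicates the value $\sigma$:

- On the input wire, $V^1=w$ and $V^0=1-w$.
- On state wire $j$, $V^\sigma=x_{j\sigma}$.
- On the output wire of a gate, $V^\sigma$ is the sum of that gate's units whose input pairs give output $\sigma$.

Let $\gamma_1,\gamma_2$ be the input wires of gate $\gamma$, and let $o(j)$ be the gate that produces next-state bit $j$. Use the following levels, with each $h$ clipped to $[0,9]$.

| Unit | $h$ | $d$ |
|---|---|---|
| $w$ | $g+S-X$ | 0 |
| $g$ | $1-w$ | 2 |
| $z$ | $1-g+G-Y$ | 5 |
| $y_{\gamma\sigma\sigma'}$ | $(1-V_{\gamma_1}^{\sigma})+(1-V_{\gamma_2}^{\sigma'})+(1-g)+6z$ | 0 |
| $x_{j\sigma}$, $\sigma=q_j^0$ | $x_{j\bar\sigma}+V_{o(j)}^{\bar\sigma}$ | 4 |
| $x_{j\sigma}$, $\sigma\ne q_j^0$ | $x_{j\bar\sigma}+1-V_{o(j)}^{\sigma}$ | 4 |

No unit's level depends on its own state. The automaton state $q$ is encoded by folding exactly the $S$ units $x_{jq_j}$. In the runs below, each gate and each state bit has at most one folded unit, so every $V^\sigma$ is 0 or 1.

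Start from the fully open configuration. While $X<S$, the only open units with $h=0$ are the remaining units $x_{jq_j^0}$. Thus $\mathrm R^S$ encodes $q^0$.

Now start from an encoded state $q$ and apply the strokes (7) for the letter $a$. While $X=S$, every open $x$ unit has $h\ge1$ because its partner is folded. While $g=0$, all $y$ units and $z$ have $h\ge1$. Every ideal run therefore proceeds as follows.

1. **Read the letter.** The first release folds $w$, and the second folds $g$. If $a=0$, a pull opens $w$, whose score is 1, against 2 for $g$ and at least 4 for the $x$ units. Now $w=a$.

2. **Evaluate the gates.** While $Y<G$, both $w$ and $z$ have $h\ge1$. An open $y$ unit has $h=0$ exactly when both its input wires carry its labeled values. An evaluated gate has no such open unit. Since the circuit is acyclic, some unevaluated gate has one. The next $G$ releases thus fold the correct unit of every gate.

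3. **Lock the result.** Now $z$ is the only open unit with $h=0$, and the next release folds it. Every $y$ unit then has score at least 6.

4. **Clear the letter.** If $a=1$, a pull opens $w$, whose score is 1, while all other scores are at least 2. For either letter, the next pull opens $g$, whose score is 3, while all others are at least 4.

5. **Erase the old state.** The folded $x$ units have scores at most 5, $z$ has score 6, and the $y$ units have scores at least 7. The next $S$ pulls open the $x$ units, and one more opens $z$.

6. **Copy the new state.** The output gates still carry $\delta(q,a)$. While $X<S$, the units $w,g,z$ and all $y$ units have $h\ge1$. An open $x_{j\sigma}$ has $h=0$ exactly when $\sigma=\delta(q,a)_j$. The next $S$ releases fold these units.

7. **Erase the gates.** With $z=0$, the $y$ units have scores at most 3, and the $x$ units have scores at least 4. The last $G$ pulls open the $y$ units.

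The final configuration encodes $\delta(q,a)$, and every release has folded a unit with $h=0$. Lemma 1, with $h_*=0$ and $K=S+2\ell(S+G+3)=O(N\ell)$, gives the stated error, energies and time. ∎
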